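\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\vr}{\mathrm{vr}}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
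\newtheorem*{thmAp}{Theorem A$'$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regular supercuspidals and very regular elements]{A short proof that very regular elements characterize regular supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Oi proved that a regular supercuspidal representation of a tame $p$-adic group is determined by its character on very regular elements, as long as these fill a large enough part of the relevant torus. We give a short proof under the same hypothesis, in any characteristic. A very regular element of an elliptic torus fixes a single point of the building, and uniqueness follows from Schur orthogonality on the stabilizer of that point. Only the character values on one torus are needed. The character formula itself is derived using the Schur--Zassenhaus theorem and one identity between quadratic characters.
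\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Why should a few simple character values be enough to recognize a supercuspidal representation? For $\GL_n$, Henniart \cite{Hen92,Hen93} gave a quantitative reason: an irreducible character has norm one, so it is determined by its restriction to any set that carries more than half of its squared norm. Chan and Oi \cite{CO23} extended Henniart's results to Kaletha's regular supercuspidal representations \cite{Kal19}. They apply the norm argument only at the last step, over the residue field, after a long reduction to depth zero. We show that the reduction can be omitted.

Let $\bfG$ be a tamely ramified connected reductive group over a non-archimedean local field $F$, whose residual characteristic $p$ does not divide the order of the absolute Weyl group. Put $G=\bfG(F)$. Let $(\bfS,\theta)$ be a tame elliptic regular pair, and let $\pi_{(\bfS,\theta)}$ be the representation attached to it by Yu's construction, with the twist of Fintzen--Kaletha--Spice \cite{FKS23}. A regular semisimple $\gamma\in G$ with connected centralizer $\bfT_\gamma$ is \emph{very regular} if no root of $\bfT_\gamma$ takes a value congruent to $1$ at $\gamma$. The identity we are concerned with is
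\begin{equation}\label{eq:main}
\Theta_\pi(\gamma)=c\sum_{w\in W_G(\bfT_\gamma,\bfS)}\Delta({}^w\gamma)\,\theta({}^w\gamma),
\end{equation}
where $c$ is a constant of absolute value $1$ and $\Delta=\Delta_{\mathrm{II}}^{\mathrm{abs}}[a,\chi'']$ is Kaletha's transfer factor.

Let $\mu$ be the proportion of elements of $S=\bfS(F)$, modulo the center, that are not very regular. Let $W_0=N_{G^0}(\bfS)/S$, where $\bfG^0$ is the smallest twisted Levi subgroup in the Yu datum of $(\bfS,\theta)$. The hypothesis of \cite{CO23}, called there the Henniart inequality, is
\begin{equation}\label{eq:H}\tag{$\mathfrak{H}$}
2\,|W_0|\,\mu<1
\end{equation}
(see Remark \ref{rem:translation}). In the normalization of \cite{FKS23}, each of Kaletha's regular supercuspidal $L$-packets is by definition a set of representations $\pi_{(j(\bfS),\theta_j)}$, with $j$ running over the rational classes in a stable class of embeddings. The main theorem of \cite{CO23} describes these packets.

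\begin{thmA}[Chan--Oi]
Suppose that \eqref{eq:H} holds for the pairs $(j(\bfS),\theta_j)$. An irreducible supercuspidal representation lies in the packet if and only if, for some $j$ and some $c$, it satisfies the identity \eqref{eq:main} attached to $(j(\bfS),\theta_j)$ at all very regular elements of $G$.
\end{thmA}

It follows by applying the next statement to each $j$.

\begin{thmAp}[Theorem \ref{thm:main}]
Suppose that \eqref{eq:H} holds. Then $\pi_{(\bfS,\theta)}$ satisfies \eqref{eq:main} at all very regular elements of $G$. It is the only irreducible supercuspidal representation that satisfies \eqref{eq:main}, for any constant $c$ of absolute value $1$, at the very regular elements of $S$.
\end{thmAp}

This contains \cite[Theorem 8.1]{CO23}, where uniqueness is deduced from the identity on all elliptic very regular elements of the stabilizer $G^0_x$ of the point $x$ attached to $\bfS$.

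The proof in \cite{CO23} is the only one we know in this generality. It develops Deligne--Lusztig theory and Green function orthogonality for a class of disconnected groups, and computes the character of an arbitrary Yu datum at elliptic very regular elements. It then recovers the positive depth part of the datum from these values, and identifies the depth zero part. None of these steps is needed here, and we use no result of \cite{CO23}.

The closest argument to ours is the later ``litmus test'' of Chan and Oi \cite[Theorem 3.2]{CO25}, which applies Henniart's method directly to a parahoric subgroup. That result concerns unramified tori and representations of the parahoric subgroup, and its bound involves the Weyl group of the whole reductive quotient at $x$ in place of $W_0$. On the side of character formulas, the values at topologically semisimple regular elements are known by \cite[Corollary 4.10.1]{Kal19} and \cite[Proposition 4.3.2]{FKS23}. Fintzen and Kaletha \cite{FK26} have recently obtained them from a new construction. We do not quote these formulas.

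\subsection{Structure of the paper: steps and techniques}

In Section \ref{sec:vreg} we record how very regular elements behave. The main point is Tits's observation that a very regular element of $S$ fixes only $x$. It implies that any compactly induced representation whose character does not vanish on these elements is induced from $G_x$, and has the same character there as the inducing representation. All candidates for \eqref{eq:main} can therefore be compared on the one compact group $G_x/Z$, where $Z$ is the center of $G$.

In Section \ref{sec:recall} we recall the construction of $\pi_{(\bfS,\theta)}$ and state three published formulas for its ingredients. These give the depth zero character, the Weil character and the twisting sign. Apart from standard theory, the only other input is Fintzen's exhaustion theorem. The proof in \cite{CO23} relies on the same inputs.

In Section \ref{sec:formula} we prove \eqref{eq:main}. On very regular elements, the Weil character and $\Delta$ are both constant multiples of products of the form $\prod_\alpha\sgn(\alpha(\gamma)-1)$, so one elementary lemma evaluates both. No toral invariants, Gauss sums or root numbers have to be computed.

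In Section \ref{sec:char} we show that the conjugates of the very regular elements of $S$ carry at least $1-|W_0|\mu$ of the squared norm, and conclude by Henniart's argument. To pass from the full Weyl group to $W_0$ we average over $S_{0+}$, a device also used in \cite[Section 7]{CO23}.

\subsection{Scope}

We do not treat the theorems of \cite{CO23} on unipotent and other non-regular representations. The statements above leave $c$ unspecified, and we do not evaluate it; we show that $c\Delta$ is, up to sign, an explicit quadratic character. In characteristic zero the same proof gives uniqueness among all discrete series (Remark \ref{rem:discrete}). The inequality \eqref{eq:H} has to be strict (Remark \ref{rem:sharp}).

\section{Notations and assumptions}\label{sec:notation}

Let $\F_q$ be the residue field of $F$, let $\Gamma$ be the absolute Galois group of $F$, and let $\mfp$ be the maximal ideal in the ring of integers of a separable closure. Algebraic groups over $F$ are written in boldface and their groups of rational points in italics. Recall that $Z$ is the center of $G$. For a point $y$ of the reduced building of $G$, the stabilizer $G_y$ is open and compact modulo $Z$. Moy--Prasad subgroups are written $G_{y,r}$ and $S_r$. We write $\Theta_\rho$ for the character of a representation $\rho$, and $\dot\Theta_\rho$ for its extension by zero to $G$.

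We fix a tame elliptic maximal torus $\bfS$. Let $R$ be its set of absolute roots, $x$ its point in the reduced building, and $W=N_G(\bfS)/S$. For a maximal torus $\bfT$ put $W_G(\bfT,\bfS)=S\backslash\{g\in G\mid g\bfT g^{-1}=\bfS\}$, and write ${}^g\gamma=g\gamma g^{-1}$. The group $S/Z$ is compact, and we give it total mass $1$. The set of very regular elements of $S$ is
\[
S_\vr=\{\gamma\in S\mid \alpha(\gamma)\notin1+\mfp\text{ for all }\alpha\in R\}.
\]
It is stable under $W$ and under translation by $ZS_{0+}$, and $\mu$ is the volume of $(S\smallsetminus S_\vr)/Z$.

For $\alpha\in R$, let $F_\alpha$ and $F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The root is \emph{asymmetric} if these are equal. Otherwise it is \emph{symmetric unramified} or \emph{symmetric ramified}, according to the type of the quadratic extension $F_\alpha/F_{\pm\alpha}$. The same terms apply to characters of other tori. Let $k_\alpha$ be the residue field of $F_\alpha$. In the symmetric unramified case, let $k_\alpha^1$ be the kernel of the norm to the residue field of $F_{\pm\alpha}$. For $\gamma\in S$ the element $\alpha(\gamma)$ is a unit, and we write $\bar\alpha(\gamma)\in k_\alpha^\times$ for its residue. The nontrivial quadratic characters of $k_\alpha^\times$ and $k_\alpha^1$ are $\sgn_{k_\alpha}$ and $\sgn_{k_\alpha^1}$. In an identity between functions of $\gamma$, the symbol $\pm$ denotes a sign that does not depend on $\gamma$.

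\medbreak
\noindent{\bfseries Assumptions.}\quad
The group $\bfG$ splits over a tame extension, and $p$ does not divide the order of its absolute Weyl group. The theorem is trivial for tori, so we may suppose that $p$ is odd. The characteristic of $F$ is arbitrary.

\section{Very regular elements}\label{sec:vreg}

\subsection{Fixed points and conjugacy}

\begin{lem}\label{lem:fixed}
An element $\gamma\in S_\vr$ fixes no point of the reduced building other than $x$.
\end{lem}

\begin{proof}
Let $E/F$ be a tame Galois extension splitting $\bfS$. The image of $\gamma$ in the adjoint group is a bounded element of an $E$-split maximal torus, and no root sends it into $1+\mfp$. By \cite[3.6.1]{Tit79}, the fixed set of such an element in the reduced building over $E$ is the apartment of that torus. Since $\bfS$ is elliptic, $x$ is the only Galois-fixed point of this apartment.
\end{proof}

\begin{lem}\label{lem:conj}
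Let $U\subset G$ be a compact open pro-$p$ subgroup normalized by $S$.
\begin{enumerate}[label=(\alph*)]
\item We have $N_U(\bfS)\subset S$.
\item Every very regular element of $SU$ is $U$-conjugate to an element of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the image of $N_U(\bfS)$ in $W$ is a $p$-group, and $p\nmid|W|$.

For (b), write $S/Z=A\times P$, with $A$ finite of order prime to $p$ and $P$ pro-$p$. Let $\bar U$ be the image of $U$ in $G/Z$. Then $SU/Z$ is the semidirect product of $A$ with the normal pro-$p$ subgroup $P\bar U$.

Let $\gamma\in SU$ be very regular. In the closed subgroup of $SU/Z$ that it generates, write $\gamma=\gamma_0\gamma_+$, where $\gamma_0$ has order prime to $p$ and $\gamma_+^{p^n}\to1$. Both factors lie in $T_\gamma/Z$. For each root $\alpha$ of $\bfT_\gamma$ we have $\alpha(\gamma_+)\in1+\mfp$, so $\alpha(\gamma_0)\neq1$. Thus $\bfT_\gamma$ is the connected centralizer of any lift of $\gamma_0$ to $G$.

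By the conjugacy part of the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ10}, $\gamma_0$ is $P\bar U$-conjugate to an element of $A$. As $P$ centralizes $A$, there is $u\in U$ with ${}^u\gamma_0\in A$. Then $\bfS\subset u\bfT_\gamma u^{-1}$. These two maximal tori are therefore equal, and ${}^u\gamma\in S$.
\end{proof}

\subsection{Induced characters and integration}

For any maximal torus $\bfT$, the map $G\times T\to G$, $(g,t)\mapsto{}^gt$, is a submersion at the points where $t$ is regular. Hence the conjugates of the very regular elements of $T$ form an open subset of $G$. For the same reason,
\[
\Omega=\{{}^g\gamma\mid g\in G_x,\ \gamma\in S_\vr\}
\]
is an open subset of $G_x$. By Lemma \ref{lem:fixed}, each element of $\Omega$ fixes only $x$.

\begin{lem}\label{lem:frobenius}
Let $H$ be an open subgroup with $Z\subset H\subset G_y$ for some point $y$. Let $\rho$ be a finite-dimensional smooth representation of $H$ such that $\pi=\cInd_H^G\rho$ is irreducible.
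\begin{enumerate}[label=(\alph*)]
\item For $\gamma\in S_\vr$ we have $\Theta_\pi(\gamma)=\sum_{g\in G/H,\ gy=x}\dot\Theta_\rho(g^{-1}\gamma g)$, a finite sum.
\item Let $\bfT$ be a maximal torus. If $\dot\Theta_\rho$ vanishes on all conjugates of the very regular elements of $T$, then so does $\Theta_\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The space of $\pi$ is the direct sum of the translates of the space of $\rho$ by $G/H$. For $f\in C_c^\infty(G)$ the operator $\pi(f)$ has finite rank, so its trace is the sum of the traces of its diagonal blocks:
\[
\tr\pi(f)=\sum_{g\in G/H}\int_Gf(h)\,\dot\Theta_\rho(g^{-1}hg)\,dh.
\]
This gives (b). If $h\in\Omega$ and $g^{-1}hg\in H$, then $h$ fixes $gy$, so $gy=x$. At most $[G_y:H]$ cosets satisfy $gy=x$. Taking $f$ supported in $\Omega$ gives (a).
\end{proof}

\begin{lem}\label{lem:weyl}
Give $G_x/Z$ total mass $1$. For a continuous class function $f$ on $G_x/Z$,
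\[
\int_{\Omega/Z}f=\frac1{|W|}\int_{S_\vr/Z}f.
\]
\end{lem}

\begin{proof}
Let $f_\Omega$ be the extension by zero of $f|_\Omega$. By the Weyl integration formula, the left-hand side equals
\[
\frac1{|W|}\int_{S_\vr/Z}\ \prod_{\alpha\in R}|1-\alpha(\gamma)|\int_{G/S}f_\Omega({}^g\gamma)\,dg\,d\gamma.
\]
The product is $1$ because $\gamma$ is very regular. Since ${}^g\gamma$ fixes $gx$, it lies in $\Omega$ exactly when $g\in G_x$. As $G_x/S$ has mass $1$, the inner integral is $f(\gamma)$.
\end{proof}

\section{Regular supercuspidal representations}\label{sec:recall}

This section consists of definitions and quoted results.

\subsection{Tame elliptic regular pairs}\label{subsec:pairs}

Let $(\bfS,\theta)$ be a tame elliptic regular pair. By \cite[Proposition 3.6.7]{Kal19} it has a Howe factorization. This consists of tame twisted Levi subgroups $\bfS\subset\bfG^0\subsetneq\dots\subsetneq\bfG^d=\bfG$, characters $\phi_i$ of $G^i$ for $0\le i\le d$, and a depth zero character $\phi_{-1}$ of $S$, such that
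\[
\theta=\prod_{i=-1}^d\phi_i|_S.
\]
For $0\le i<d$ the character $\phi_i$ is $\bfG^{i+1}$-generic of depth $r_i$, and $0<r_0<\dots<r_{d-1}$. We put $R_i=R(\bfG^{i+1},\bfS)\smallsetminus R(\bfG^i,\bfS)$.

Regularity of the pair means that $\bfS$ is maximally unramified in $\bfG^0$, and that $\theta|_{S_0}$ has trivial stabilizer in $W_0=N_{G^0}(\bfS)/S$. The first condition implies that $\bfG^0$ has no symmetric ramified root.

Of genericity we need only condition GE2 of \cite[Section 8]{Yu01}. The character $\phi_i|_{S_{r_i}}$ corresponds to an element of $\Lie^*(S)_{-r_i}/\Lie^*(S)_{(-r_i)+}$, and GE2 says that the stabilizer of this element in the absolute Weyl group of $\bfG^{i+1}$ is the absolute Weyl group of $\bfG^i$.

\subsection{The twisted Yu construction}

Let $J^i_+\subset J^i$ be Yu's groups \cite{Yu01}, and put
\[
U=G^0_{x,0+}J^1\cdots J^d,\qquad L=SG^0_{x,0}U,\qquad K=G^0_xU.
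\]
Then $L\subset K\subset G_x$, and $U$ is an open normal pro-$p$ subgroup of $K$ with $K/U=G^0_x/G^0_{x,0+}$.

The group $L/U$ is generated by $\bar S=S/S_{0+}$ and the normal subgroup $G^0_{x,0}/G^0_{x,0+}=\bbG^\circ(\F_q)$, where $\bbG^\circ$ is connected reductive. These two subgroups intersect in $\bbS^\circ(\F_q)$, where $\bbS^\circ$ is the maximal torus of $\bbG^\circ$ determined by $\bfS$ \cite[Section 3.4]{Kal19}. Let $\tau$ be Kaletha's extension to $L/U$ of the Deligne--Lusztig representation $\pm R_{\bbS^\circ}^{\bbG^\circ}(\phi_{-1})$, constructed in the same section.

The twisted Yu construction provides a representation $\kappa$ of $K$, and $\pi_{(\bfS,\theta)}$ is compactly induced from $(\Ind_L^K\tau)\otimes\kappa$. It is irreducible and supercuspidal \cite[Theorem 4.1.13]{FKS23}. By the projection formula,
\[
\pi_{(\bfS,\theta)}=\cInd_L^G\rho,\qquad\rho=\tau\otimes\kappa|_L.
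\]
We need to know $\kappa$ only on $S$, where by construction
\begin{equation}\label{eq:kappa}
\kappa|_S=\epsilon\cdot\prod_{i=0}^d\phi_i\otimes\bigotimes_{i=0}^{d-1}\omega_i.
\end{equation}
Here $\epsilon$ is the sign character of \cite{FKS23}, and $\omega_i$ is the pullback to $S$ of the Weil representation of the symplectic $\F_p$-space $V_i=J^{i+1}/J^{i+1}_+$.

Let $\ord_x(\alpha)$ be the set of jumps of the Moy--Prasad filtration at $x$ on the root space of $\alpha$, and put
\[
\Xi_\sharp=\bigcup_{0\le i<d}\{\alpha\in R_i\mid r_i/2\in\ord_x(\alpha)\}.
\]
The root space decomposition gives an isomorphism of $\F_p[S]$-modules
\begin{equation}\label{eq:V}
\bigoplus_{0\le i<d}V_i\cong\bigoplus_{\alpha\in\Xi_\sharp/\Gamma}k_\alpha,
\end{equation}
where $\gamma$ acts on $k_\alpha$ by $\bar\alpha(\gamma)$ \cite[proof of Proposition 3.8]{AS09}.

\subsection{The transfer factor}\label{subsec:Delta}

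For $\gamma\in S_\vr$,
\[
\Delta(\gamma)=\prod_{\alpha\in R/\Gamma}\chi''_\alpha\Bigl(\frac{\alpha(\gamma)-1}{a_\alpha}\Bigr).
\]
Here $a_\alpha\in F_\alpha^\times$ and the unitary characters $\chi''_\alpha$ of $F_\alpha^\times$ are as in \cite[Section 4.2]{FKS23}. Only the restriction of $\chi''_\alpha$ to the units will matter.

For a root of $\bfG^0$, the character $\chi''_\alpha$ is unramified. For $\alpha\in R_i$, let $\alpha_0$ be the restriction of $\alpha$ to the connected center of $\bfG^i$, and let $e(\alpha/\alpha_0)$ be the ramification index of $F_\alpha/F_{\alpha_0}$. Then $\chi''_\alpha=\chi''_{\alpha_0}\circ\Nr_{F_\alpha/F_{\alpha_0}}$. The character $\chi''_{\alpha_0}$ is unramified unless $\alpha_0$ is symmetric ramified, in which case it is the inflation of $\sgn_{k_{\alpha_0}}$ on the units. Put
\[
\Xi_\flat=\bigcup_{0\le i<d}\{\alpha\in R_i\mid\alpha_0\text{ is symmetric ramified and }e(\alpha/\alpha_0)\text{ is odd}\}.
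\]
Both $\Xi_\sharp$ and $\Xi_\flat$ are stable under $\Gamma\times\{\pm1\}$ \cite[Section 3]{FKS23}.

\subsection{Three formulas}

For a subset $\Xi\subset R$ stable under $\Gamma\times\{\pm1\}$, define a character $\epsilon_\Xi\colon S/Z\to\{\pm1\}$ by
\[
\epsilon_\Xi(\gamma)=\prod_{\substack{\alpha\in\Xi/(\Gamma\times\{\pm1\})\\ \text{asymmetric}}}\sgn_{k_\alpha}(\bar\alpha(\gamma))\prod_{\substack{\alpha\in\Xi/\Gamma\\ \text{symmetric unramified}}}\sgn_{k_\alpha^1}(\bar\alpha(\gamma)).
\]

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:sign}
\emph{The twisting sign} \cite[Definition 3.1 and Theorem 3.4]{FKS23}. There are signs $c_\alpha$, indexed by the $\Gamma$-orbits of symmetric ramified roots, such that for $\gamma\in S$
\[
\epsilon(\gamma)=\epsilon_{\Xi_\sharp}(\gamma)\,\epsilon_{\Xi_\flat}(\gamma)\prod_{\alpha:\ \bar\alpha(\gamma)=-1}c_\alpha.
\]
In the notation of \cite{FKS23}, the three factors are $\epsilon_{\sharp,x}$, $\epsilon_{\flat,0}$ and $\epsilon_{\flat,1}\epsilon_{\flat,2}\epsilon_f$, multiplied over the steps $\bfG^i\subset\bfG^{i+1}$.

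\item\label{F:weil}
\emph{The Weil character} (\cite{Ger77}; in this form, \cite[Section 2.5]{GH}). Let $V$ be a symplectic $\F_p$-space of dimension $2m$. If $g\in\Sp(V)$ is semisimple and $g-1$ is invertible, then the trace of $g$ in the Weil representation is $\sgn_{\F_p}((-1)^m\det(g-1))$.

\item\label{F:DL}
\emph{The depth zero character} (\cite[Proposition 3.4.24]{Kal19}, extending \cite[Theorem 4.2]{DL76}). Each $\bar\gamma\in L/U$ has a Jordan decomposition $\bar\gamma=su=us$. Here $u\in\bbG^\circ(\F_q)$ is unipotent, $s$ acts on $\bbG^\circ$ by a semisimple inner automorphism, and $u=1$ if $\bar\gamma\in\bar S$. Let $\bbM$ be the connected centralizer of $s$ in $\bbG^\circ$, and let $Q$ denote its Green functions. Then
\[
\Theta_\tau(\bar\gamma)=\pm\frac1{|\bbM(\F_q)|}\sum_{\substack{h\in\bbG^\circ(\F_q)\\ h^{-1}sh\in\bar S}}\phi_{-1}(h^{-1}sh)\,Q^{\bbM}_{h\bbS^\circ h^{-1}}(u).
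\]
\end{enumerate}

\section{Characters at very regular elements}\label{sec:formula}

\subsection{Signs}

The next computation is of the kind made in \cite[Proposition 5.27]{KalDC} to compare $\chi$-data. We apply it to the Weil character as well.

\begin{lem}\label{lem:sign}
Let $\Xi\subset R$ be stable under $\Gamma\times\{\pm1\}$. For $\gamma\in S_\vr$ we have $\bar\alpha(\gamma)=-1$ for every symmetric ramified root $\alpha$, and
\[
\prod_{\alpha\in\Xi/\Gamma}\sgn_{k_\alpha}(\bar\alpha(\gamma)-1)=\pm\epsilon_\Xi(\gamma).
\]
\end{lem}

\begin{proof}
Put $t=\bar\alpha(\gamma)$, so $t\ne1$. If $\alpha$ is symmetric, the nontrivial automorphism of $F_\alpha/F_{\pm\alpha}$ inverts $\alpha(\gamma)$.

If $\alpha$ is symmetric ramified, this automorphism is trivial on $k_\alpha$. Hence $t=-1$, and the factor of $\alpha$ is constant.

If $\alpha$ is symmetric unramified, write $|k_\alpha|=n^2$, so that $t^n=t^{-1}$. Then $(t-1)^{n-1}=(t^{-1}-1)/(t-1)=-t^{-1}$. Raising to the power $(n+1)/2$ gives $\sgn_{k_\alpha}(t-1)=\sgn_{k_\alpha^1}(-1)\sgn_{k_\alpha^1}(t)$.

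If $\alpha$ is asymmetric, the orbits of $\alpha$ and $-\alpha$ are distinct. Together they contribute $\sgn_{k_\alpha}((t-1)(t^{-1}-1))=\sgn_{k_\alpha}(-1)\sgn_{k_\alpha}(t)$.
\end{proof}

From now on we put
\[
\eta=\theta\cdot\epsilon_{\Xi_\flat}.
\]

\begin{lem}\label{lem:kappa}
On $S_\vr$ we have $\phi_{-1}\Theta_\kappa=\pm\eta$, and $\Delta\theta=c_1\eta$ for a constant $c_1$ of absolute value $1$.
\end{lem}

\begin{proof}
Let $\gamma\in S_\vr$. By \eqref{eq:V}, $\gamma$ acts semisimply on each $V_i$, and $\gamma-1$ is invertible there. The $\F_p$-determinant of multiplication by an element of $k_\alpha$ is its norm, and $\sgn_{\F_p}\circ\Nr_{k_\alpha/\F_p}=\sgn_{k_\alpha}$. So \ref{F:weil} and Lemma \ref{lem:sign} give
\[
\prod_{0\le i<d}\Theta_{\omega_i}(\gamma)=\pm\prod_{\alpha\in\Xi_\sharp/\Gamma}\sgn_{k_\alpha}(\bar\alpha(\gamma)-1)=\pm\epsilon_{\Xi_\sharp}(\gamma).
\]
By \ref{F:sign} and the first assertion of Lemma \ref{lem:sign}, $\epsilon(\gamma)=\pm\epsilon_{\Xi_\sharp}(\gamma)\epsilon_{\Xi_\flat}(\gamma)$. Substituting both identities in \eqref{eq:kappa} proves the first claim.

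On residues of units, the norm from $F_\alpha$ to $F_{\alpha_0}$ is the $e(\alpha/\alpha_0)$-th power of $\Nr_{k_\alpha/k_{\alpha_0}}$. Hence $\chi''_\alpha$ is $\sgn_{k_\alpha}$ on the units if $\alpha\in\Xi_\flat$, and is trivial on the units otherwise. Each $\alpha(\gamma)-1$ is a unit, so
\[
\Delta(\gamma)=\prod_{\alpha\in R/\Gamma}\chi''_\alpha(a_\alpha)^{-1}\prod_{\alpha\in\Xi_\flat/\Gamma}\sgn_{k_\alpha}(\bar\alpha(\gamma)-1).
\]
The second claim now follows from Lemma \ref{lem:sign}.
\end{proof}

\subsection{The character formula}

\begin{lem}\label{lem:rho}
Let $\gamma\in L$ be very regular. If $\Theta_\rho(\gamma)\neq0$, then $\gamma$ is $L$-conjugate to an element of $S$. For $\gamma\in S_\vr$,
\[
\Theta_\rho(\gamma)=\pm\sum_{n\in N_L(\bfS)/S}\eta(n^{-1}\gamma n).
\]
\end{lem}

\begin{proof}
Suppose that $\Theta_\rho(\gamma)\ne0$. Then the sum in \ref{F:DL} is nonempty, so after conjugating in $L$ we may assume that $s\in\bar S$. As $u$ has $p$-power order, $\gamma^{p^m}\in SU$ for some $m$. The roots take unit values at $\gamma$, and the $p$-th power map is injective on the residue field. So $\gamma^{p^m}$ is very regular, with connected centralizer $\bfT_\gamma$. By Lemma \ref{lem:conj}(b), $\bfT_\gamma$ is $U$-conjugate to $\bfS$. This proves the first assertion.

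Now let $\gamma\in S_\vr$, so that $u=1$. The eigenvalues of $\gamma$ on $\Lie\bbG^\circ/\Lie\bbS^\circ$ are among the $\bar\alpha(\gamma)$, hence differ from $1$. Therefore $\bbM=\bbS^\circ$, and the Green functions in \ref{F:DL} take the value $1$. Since $\bbG^\circ(\F_q)/\bbS^\circ(\F_q)=L/SU$, we get
\[
\Theta_\tau(\gamma)=\pm\sum_{\substack{h\in L/SU\\ h^{-1}\gamma h\in SU}}\phi_{-1}(h^{-1}\gamma h).
\]
By Lemma \ref{lem:conj}(b), each coset in this sum has a representative $h$ with $h^{-1}\gamma h\in S$, that is, with $h\in N_L(\bfS)$. By Lemma \ref{lem:conj}(a), the index set is thus $N_L(\bfS)/S$. Finally, multiply by $\Theta_\kappa(\gamma)=\Theta_\kappa(h^{-1}\gamma h)$ and apply Lemma \ref{lem:kappa}.
\end{proof}

\begin{prop}\label{prop:formula}
For every very regular $\gamma\in G$,
\[
\Theta_{\pi_{(\bfS,\theta)}}(\gamma)=\pm\sum_{w\in W_G(\bfT_\gamma,\bfS)}\eta({}^w\gamma).
\]
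In particular $\pi_{(\bfS,\theta)}$ satisfies \eqref{eq:main}, with $c=\pm c_1^{-1}$.
\end{prop}

\begin{proof}
If $\bfT_\gamma$ is not $G$-conjugate to $\bfS$, both sides vanish by Lemmas \ref{lem:rho} and \ref{lem:frobenius}(b). Otherwise we may assume that $\gamma\in S_\vr$, and we apply Lemma \ref{lem:frobenius}(a) with $H=L$ and $y=x$. By Lemma \ref{lem:rho}, each coset $gL$ that contributes has a representative with $g^{-1}\gamma g\in S$, that is, a representative in $N_G(\bfS)\subset G_x$. Hence
\[
\Theta_{\pi_{(\bfS,\theta)}}(\gamma)=\sum_{g\in N_G(\bfS)/N_L(\bfS)}\Theta_\rho(g^{-1}\gamma g)=\pm\sum_{w\in W}\eta({}^w\gamma).
\]
The last assertion follows from Lemma \ref{lem:kappa}.
\end{proof}

\section{Characterization of regular supercuspidal representations}\label{sec:char}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume \eqref{eq:H}. There is a constant $c$ with $|c|=1$ such that $\pi_{(\bfS,\theta)}$ satisfies \eqref{eq:main} at every very regular element of $G$. If an irreducible supercuspidal representation $\pi$ satisfies \eqref{eq:main} on $S_\vr$ with a constant $c'$ of absolute value $1$, then $\pi\cong\pi_{(\bfS,\theta)}$ and $c'=c$.
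\end{thm}

The first assertion is Proposition \ref{prop:formula}. For the second we estimate the norm of the right-hand side of \eqref{eq:main}. Write $\eta^w(\gamma)=\eta({}^w\gamma)$.

\begin{lem}\label{lem:stab}
Let $w\in W$. If $w\notin W_0$, then $\eta^w|_{S_{0+}}\ne\eta|_{S_{0+}}$. If $w\in W_0$ and $w\ne1$, then $\eta^w\ne\eta$.
\end{lem}

\begin{proof}
The quadratic character $\epsilon_{\Xi_\flat}$ is trivial on the pro-$p$ group $S_{0+}$. It is also $W_0$-invariant, because $W_0$ acts $\Gamma$-equivariantly on each $R_i$ and does not change the restrictions $\alpha_0$. So we may replace $\eta$ by $\theta$. The second assertion is then part of the definition of regularity.

For the first, let $n\in N_G(\bfS)$ fix $\theta|_{S_{0+}}$, and suppose that $n\in G^{i+1}$ for some $0\le i<d$. The $\phi_j$ with $j>i$ restrict to characters of $G^{i+1}$, so $n$ fixes them. The $\phi_j$ with $j<i$ are trivial on $S_{r_i}$. Hence $n$ fixes $\phi_i|_{S_{r_i}}$, and GE2 gives $n\in G^i$. By descending induction, $n\in G^0$.
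\end{proof}

Since $S/Z$ is compact, $|\eta|$ is the restriction of a character $\nu\colon G\to\R_{>0}$. We twist $\eta$ and all representations of $G$ by $\nu^{-1}$, which affects neither Proposition \ref{prop:formula} nor Lemma \ref{lem:stab}. Thus we may assume that $\eta$ is unitary. Put
\[
\Phi=\sum_{w\in W}\eta^w,\qquad \mathcal N=\frac1{|W|}\int_{S_\vr/Z}|\Phi|^2.
\]

\begin{lem}\label{lem:norm}
We have $\mathcal N\ge1-|W_0|\,\mu$.
\end{lem}

\begin{proof}
Since $S_\vr$ is $W$-stable, expanding the square gives
\[
\mathcal N=\sum_{w\in W}\int_{S_\vr/Z}\eta^w\bar\eta.
\]
The set $S_\vr$ is a union of $S_{0+}$-cosets, so the terms with $w\notin W_0$ vanish by Lemma \ref{lem:stab}. By the same lemma, for $w\in W_0$ the integral of $\eta^w\bar\eta$ over all of $S/Z$ is $1$ if $w=1$ and $0$ otherwise. Therefore
\[
\mathcal N=1-\sum_{w\in W_0}\int_{(S\smallsetminus S_\vr)/Z}\eta^w\bar\eta\ \ge\ 1-|W_0|\,\mu.\qedhere
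\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:H} and Lemma \ref{lem:norm}, $\mathcal N>\frac12$. In particular $\Phi$ is not identically zero on $S_\vr$. By Lemma \ref{lem:kappa}, it is enough to prove the following: if $\pi_1,\pi_2$ are irreducible supercuspidal representations with $\Theta_{\pi_j}=b_j\Phi$ on $S_\vr$ and $|b_j|=1$, then $\pi_1\cong\pi_2$. The equality $b_1=b_2$ then follows.

Under our assumptions, every irreducible supercuspidal representation arises from Yu's construction \cite[Theorem 8.1]{Fin21}. We use only the consequence that $\pi_j=\cInd_{G_{y_j}}^G\sigma_j$ for some point $y_j$ and some finite-dimensional $\sigma_j$. The representation $\sigma_j$ is irreducible because $\pi_j$ is.

As $\Theta_{\pi_j}$ does not vanish identically on $S_\vr$, Lemma \ref{lem:frobenius}(a) shows that $y_j$ is conjugate to $x$. We may therefore take $y_j=x$, and the same lemma gives
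\[
\Theta_{\sigma_j}=\Theta_{\pi_j}=b_j\Phi\quad\text{on }S_\vr.
\]
Translating by $Z$, we see that both $\sigma_j$ have the unitary central character $\eta|_Z$.

If $\sigma_1\not\cong\sigma_2$, then Schur orthogonality and Lemma \ref{lem:weyl} give
\[
2=\int_{G_x/Z}\bigl|\bar b_1\Theta_{\sigma_1}+\bar b_2\Theta_{\sigma_2}\bigr|^2
\ \ge\ \int_{\Omega/Z}\bigl|\bar b_1\Theta_{\sigma_1}+\bar b_2\Theta_{\sigma_2}\bigr|^2
=4\mathcal N>2,
\]
a contradiction. Hence $\sigma_1\cong\sigma_2$, and so $\pi_1\cong\pi_2$.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{rem}\label{rem:translation}
In \cite[Section 8.1]{CO23} the hypothesis is written
\[
\frac{|[\bbS]^\star|}{|[\bbS]^\star\smallsetminus[\bbS]^\star_{\mathrm{evrs}}|}>2\,|W_{\bbG(\F_q)}(\bbS)|.
\]
We check that this is \eqref{eq:H}. The Weyl group on the right is isomorphic to $W_0$ \cite[Lemma 3.2.2]{KalSLP}. On the left, $[\bbS]^\star$ is a finite quotient of $S/ZS_{0+}$ by a subgroup that preserves very regularity. The subset $[\bbS]^\star_{\mathrm{evrs}}$ is the image of those $\gamma\in S$ for which $\gamma G^0_{x,0+}$ contains an elliptic very regular element. By Lemma \ref{lem:conj}(b), such an element is $G^0_{x,0+}$-conjugate to an element of $S\cap\gamma G^0_{x,0+}=\gamma S_{0+}$. So these $\gamma$ are exactly the elements of $S_\vr$, and the left-hand side is $1/\mu$.
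\end{rem}

\begin{rem}\label{rem:discrete}
If $F$ has characteristic zero, Theorem \ref{thm:main} holds with $\pi$ ranging over all irreducible essentially square-integrable representations. Indeed, as above, $\pi_1$ and $\pi_2$ have central character $\eta|_Z$. By \cite[Theorem 3]{Clo91}, the characters of the discrete series with this central character are orthonormal for
\[
\langle f,f'\rangle=\sum_{\bfT}\frac1{|N_G(\bfT)/T|}\int_{T/Z}|D(t)|\,f(t)\overline{f'(t)}\,dt.
\]
Here $\bfT$ runs over the conjugacy classes of elliptic maximal tori, $T/Z$ has mass $1$, and $D$ is the Weyl discriminant. If $\pi_1\not\cong\pi_2$, then $\bar b_1\Theta_{\pi_1}+\bar b_2\Theta_{\pi_2}$ has squared norm $2$, whereas $S_\vr$ alone contributes $4\mathcal N>2$. This variant does not use the exhaustion theorem.
\end{rem}

\begin{rem}\label{rem:sharp}
The theorem can fail when $2|W_0|\mu=1$. Let $\bfG=\GL_2$ and $S=E^\times$, with $E/F$ ramified quadratic. Then $\bfG^0=\bfS$, and $S_\vr$ consists of the elements of odd valuation. Thus $W_0=1$ and $\mu=\frac12$. The character $\lambda=(-1)^{\operatorname{val}\circ\det}$ equals $-1$ on $S_\vr$, so $\pi_{(\bfS,\theta)}\otimes\lambda$ satisfies \eqref{eq:main} on $S_\vr$ with the constant $-c$. It is not isomorphic to $\pi_{(\bfS,\theta)}$, since $\Phi$ is not identically zero on $S_\vr$ by Lemma \ref{lem:norm}.

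The same example shows that $c$ cannot be left free in the variant for toral pairs \cite[Theorem 8.3]{CO23}, where \eqref{eq:H} is replaced by the condition that $S_\vr$ generates $S$.
\end{rem}

\end{document}
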